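\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Da}{\mathcal{D}_\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Common hypercyclic functions for parabolic automorphisms]
{Common hypercyclic functions in Hardy spaces for all parabolic automorphisms of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be the unit ball of $\C^d$, let $1\le p<\infty$ and let $\omega$ be a boundary point. We prove that a
residual set of functions in $H^p(\B)$ is hypercyclic simultaneously for the composition operators induced by

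(i) all parabolic automorphisms of $\B$, wherever their fixed point lies, and

(ii) all hyperbolic automorphisms of $\B$ with attractive point $\omega$.

\noindent In particular, Question 7.3 of Bayart \cite{B2} has a positive answer. In the disc we also find how
much smoothness part (i) tolerates: the parabolic automorphisms have a common hypercyclic vector in the
Dirichlet space with weight $(1-|z|^2)^\alpha$, $0<\alpha\le1$, if and only if $\alpha>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\B$ is the open unit ball of $\C^d$, $d\ge1$, $\Sp$ is its boundary and $\sigma$ is the normalized
surface measure on $\Sp$. For $d=1$ we write $\D$ and $\T$. We fix $1\le p<\infty$ and denote by $\|\cdot\|_p$ the
norm of $L^p(\sigma)$ and of the Hardy space $H^p=H^p(\B)$. A set is \emph{residual} if its complement is of the
first category. A vector $x$ is \emph{hypercyclic} for an operator $T$ if $\{T^nx:n\ge1\}$ is dense, and $HC(T)$ is
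the set of such vectors; see \cite{BM} for the general theory.

The operators in this paper are the composition operators $C_\f f=f\circ\f$, where $\f$ is an automorphism of
$\B$. If $\f$ has no fixed point in $\B$, it has one or two fixed points on $\Sp$, and is called
\emph{parabolic} or \emph{hyperbolic} accordingly. Its iterates $\f^n$ then converge in $\B$ to one of these
points, the \emph{attractive point} of $\f$. Bourdon and Shapiro \cite{BS} showed that every such automorphism
of $\D$ induces a hypercyclic operator on $H^2(\D)$.

Bayart \cite{B1} began the search for functions which are hypercyclic for many of these operators at once, and
showed that no function in $H^2(\D)$ serves them all. Indeed, a hyperbolic orbit approaches its attractive point
nontangentially. So by Fatou's theorem, the attractive points of the hyperbolic maps for which a given function is
hypercyclic form a null set. The positive results in Hardy spaces have therefore concerned families with a single
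attractive point. For the disc, this case was settled in $H^2$ by Bayart and Grivaux \cite{BG}, and in the unit
ball of $H^\infty$ by Bayart, Grivaux and Mortini \cite{BGM}. In higher dimensions Bayart \cite{B2} treated certain
families of Heisenberg translations and of dilations. He then asked the following (Question 7.3 in the arXiv
version of \cite{B2}, where the ball is realized as the Siegel half-space).

\begin{que}\label{Q}
Let $\omega\in\Sp$. Do the operators $C_\f$, where $\f$ ranges over all automorphisms of $\B$ with attractive point
$\omega$, have a common hypercyclic vector in $H^2(\B)$?
\end{que}

We show that they do, and moreover that for parabolic maps no restriction on the attractive point is needed.

\begin{thm}\label{main}
Let $\Omega\subset\Sp$ be countable. Let $\mathcal F$ consist of all parabolic automorphisms of $\B$, together with
all hyperbolic automorphisms whose attractive point lies in $\Omega$. Then
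$\bigcap_{\f\in\mathcal F}HC(C_\f)$ is residual in $H^p(\B)$.
\end{thm}

Thus the obstruction coming from Fatou's theorem concerns only the hyperbolic maps. To our knowledge the statement
about parabolic maps is new even for $H^2(\D)$. It is possible because parabolic orbits reach the boundary
tangentially; compare Aikawa's bounded harmonic function which has no limit along any rotation of a given
tangential curve \cite{A}.

Smoother functions do have tangential limits, as Nagel, Rudin and Shapiro showed \cite{NRS}, so one expects the
theorem to fail in sufficiently small spaces. We locate the exact threshold in the following scale. For
$0<\alpha\le1$ let $\Da$ be the space of holomorphic functions on $\D$ with
\[
\|f\|_\alpha^2=|f(0)|^2+\int_\D|f'(z)|^2(1-|z|^2)^\alpha\,dm(z)<\infty,
\]
where $m$ is area measure. Then $\mathcal D_1=H^2(\D)$ with an equivalent norm. Each single parabolic automorphism
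induces a hypercyclic operator on every $\Da$, see \cite{GM}.

\begin{thm}\label{dir}
Let $0<\alpha\le 1$ and $B\subset\T$.

{\rm(i)} Suppose that some $f\in\Da$ is hypercyclic, for every $\omega\in B$, for at least one $C_\f$ with $\f$
parabolic and $\f(\omega)=\omega$. Then the $2\alpha$-dimensional Hausdorff measure of $B$ is zero.

{\rm(ii)} Suppose that $B$ is a countable union of compact sets of lower box dimension less than $2\alpha$. Then a
residual set of functions in $\Da$ is hypercyclic for all $C_\f$ with $\f$ parabolic and fixing a point of $B$.

In particular, the parabolic automorphisms of $\D$ have a common hypercyclic vector in $\Da$ if and only if
$\alpha>1/2$.
\end{thm}

Let us comment on the proof of Theorem \ref{main}. The frame is the Baire category scheme of Costakis and Sambarino
\cite{CS}, in the form given to it in \cite{B2}: one looks for a well separated set of group elements which every
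orbit of a compact family nearly meets, and places a copy of the target function at each element. Two obstacles
arise here. First, the explicit coverings of \cite{B2} are built for commutative groups. We choose the separated
set at random instead, in the spirit of Rogers' covering argument \cite{Ro}. Between times $N$ and $2N$ an orbit has
linearly many independent chances to meet the set, while only polynomially many orbits can be told apart. Second,
by Fatou's theorem again, a function of small Hardy norm cannot be prescribed near an arbitrary separated set. But
between times $N$ and $2N$ the orbits of our parabolic families lie at comparable distances from $\Sp$, and those
of our hyperbolic families lie in one approach region. In these two situations separation is enough.

For other recent work on common hypercyclicity with several parameters, including obstructions in terms of
dimension, see \cite{BCM} and \cite{CEMM}.

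Sections \ref{s2}--\ref{s5} contain the proof of Theorem \ref{main}. Section \ref{s6} contains the proof of Theorem
\ref{dir}, an example and a question.

\section{A reduction of Theorem \ref{main}}\label{s2}

We represent automorphisms by matrices. On $\C^{1+d}$ put $[x,y]=x_0\bar y_0-\sum_{j=1}^dx_j\bar y_j$, and let
$G=U(1,d)$ be the group of matrices preserving this form. Each $A\in G$ defines an automorphism $\f_A$, continuous
on $\overline\B$, by the requirement that $A(1,z)$ be a multiple of $(1,\f_A(z))$. We have $\f_{AB}=\f_A\circ\f_B$,
and every automorphism arises in this way. Let $\|A\|$ be the Euclidean operator norm. Since $A^{-1}=JA^*J$ with
$J=\operatorname{diag}(1,-1,\dots,-1)$,
\begin{equation}\label{inv}
\|A^{-1}\|=\|A\|,\qquad \|A^{-1}-I\|=\|A-I\|.
\end{equation}
Put
\[
a(A)=\f_A(0),\qquad b(A)=\f_A^{-1}(0),\qquad s(A)=1-|a(A)|^2=1-|b(A)|^2 .
\]
Up to factors from $U(1)\times U(d)$ on both sides, $A$ is a hyperbolic rotation through some $r\ge0$ in the first
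two coordinates. Then $\|A\|=e^r$ and $|a(A)|=\tanh r$, whence
\begin{equation}\label{depth}
\|A\|^{-2}\le s(A)\le4\|A\|^{-2}.
\end{equation}
We shall use the standard identities \cite[Section 2.2]{Ru}
\begin{equation}\label{id}
|1-\ip{\f_A(z)}{\f_A(z')}|=\frac{s(A)\,|1-\ip z{z'}|}{|1-\ip z{b(A)}|\,|1-\ip{z'}{b(A)}|},
\qquad z,z'\in\overline\B,
\end{equation}
and $s(A^{-1}B)=s(A)s(B)/|1-\ip{a(A)}{a(B)}|^2$. The second one and \eqref{depth} give
\begin{equation}\label{sep}
|1-\ip{a(A)}{a(B)}|\ge\tfrac12\|A^{-1}B\|\sqrt{s(A)s(B)} .
\end{equation}
The image of $\sigma$ under $\f_A$ has as its density the invariant Poisson kernel at $a(A)$, which is at most
$\|A\|^{2d}$. So the operators $C_{\f_A}$ are locally uniformly bounded on $H^p$. As polynomials are dense, the map
$(A,f)\mapsto f\circ\f_A$ is continuous from $G\times H^p$ to $H^p$.

We now define the compact families with which we work. For positive integers $k,M$ let
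\[
\mathcal P_{k,M}=\{A\in G:\ M^{-1}n^k\le\|A^n\|\le Mn^k\ \text{ for all }n\ge1\}.
\]
For $\omega\in\Sp$ let $v=(1,\omega)$ and $v^\perp=\{x:[x,v]=0\}$, and let $\mathcal T_\omega$ be the algebra of all
matrices leaving $\C v$ and $v^\perp$ invariant. Let $\mathcal H_{\omega,M}$ be the set of all $A\in G$ such that
$\|A\|\le M$, $Av=\lambda v$ for some $\lambda$ with $|\lambda|\ge1+1/M$, and
\[
\|A^n\|\le M|\lambda|^n,\qquad \|A^{-n}YA^n\|\le M\|Y\|\qquad(n\ge0,\ Y\in\mathcal T_\omega).
\]
These sets are closed and bounded, hence compact. We call them the \emph{basic families}.

\begin{lem}\label{class}
If $\f_A$ is parabolic, then $A$ belongs to some $\mathcal P_{k,M}$. If $\f_A$ is hyperbolic with attractive point
$\omega$, then $A$ belongs to some $\mathcal H_{\omega,M}$.
\end{lem}

\begin{proof}
In both cases $\|A^n\|\to\infty$, by \eqref{depth}.

Suppose that $A$ has an eigenvalue $\lambda$ with $|\lambda|\ne1$. Since $A^{-1}$ is similar to $A^*$, the number
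$1/\bar\lambda$ is an eigenvalue too. Eigenvectors for these two eigenvalues satisfy $[x,x]=0$, so they give two
fixed points on $\Sp$. Hence in the parabolic case all eigenvalues are unimodular. The Jordan form then shows that
$\|A^n\|$ is comparable to $n^k$ for some integer $k\ge1$.

In the hyperbolic case let $\omega'$ be the other fixed point and $v'=(1,\omega')$. We have $Av=\lambda v$,
$Av'=\lambda'v'$ and $[v,v']\neq0$, so $\lambda'=1/\bar\lambda$. The form is negative definite on the invariant
subspace $W=v^\perp\cap v'^\perp$. Thus $A=\operatorname{diag}(\lambda,U,1/\bar\lambda)$ with respect to
$\C v\oplus W\oplus\C v'$, where $U$ is an isometry of $W$. As the powers of $A$ are unbounded, $|\lambda|\ne1$. If
$|\lambda|<1$, then $\f_A^n(0)\to\omega'$, which is false. So $|\lambda|>1$ and $\|A^n\|=O(|\lambda|^n)$. Finally
$v^\perp=\C v\oplus W$, so $\mathcal T_\omega$ consists of the block upper triangular matrices. Passing from $Y$ to
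$A^{-n}YA^n$ does not increase the norm of any block on or above the diagonal. This gives the last condition.
\end{proof}

There are countably many families $\mathcal P_{k,M}$ and $\mathcal H_{\omega,M}$ with $\omega\in\Omega$. So Theorem
\ref{main} follows from the next statement.

\begin{prop}\label{red}
For every basic family $\K$, the set $\bigcap_{A\in\K}HC(C_{\f_A})$ is residual in $H^p$.
\end{prop}

From now until the end of Section \ref{s5}, $\K$ is a fixed non-empty basic family. For a polynomial $h$ and $\e>0$
let
\[
E(h,\e)=\{f\in H^p:\ \forall A\in\K\ \ \exists n\ge1\ \ \|f\circ\f_A^n-h\|_p<\e\}.
\]

\begin{lem}\label{open}
The set $E(h,\e)$ is open.
\end{lem}

\begin{proof}
Let $f\in E(h,\e)$ and $A\in\K$. The exponent $n$ which works for the pair $(A,f)$ works on a product neighbourhood
of this pair. Cover $\K$ by finitely many of the first factors and intersect the corresponding second factors.
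\end{proof}

\begin{lem}\label{dense}
The set $E(h,\e)$ is dense.
\end{lem}

Intersecting the sets $E(h,1/j)$ over $j\ge1$ and over a countable dense set of polynomials $h$, we obtain
Proposition \ref{red}. It remains to prove Lemma \ref{dense}.

\section{Construction of the separated set}\label{s3}

Put
\[
V_\delta=\{Y\in G:\|Y-I\|<\delta\},\qquad \K[N]=\{A^n:A\in\K,\ N\le n\le2N\}.
\]
By \eqref{inv} we have $V_\delta^{-1}=V_\delta$. Also $V_\delta V_\delta\subset V_{3\delta}$ for $\delta\le1$. We call
$\Gamma\subset G$ \emph{$R$-separated} if $\|\gamma^{-1}\gamma'\|>R$ for all distinct $\gamma,\gamma'\in\Gamma$. The
goal of this section is the following.

\begin{prop}\label{cover}
Let $0<\delta\le1$ and $R\ge1$. For every sufficiently large $N$ there is a finite $R$-separated set
$\Gamma\subset\K[N]$ with this property: for each $B\in\K$ there are $n\in[N,2N]$ and $\gamma\in\Gamma$ such that
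$B^n\in\gamma V_{3\delta}$.
\end{prop}

\subsection{Step 1. Orbits escape uniformly and diverge slowly}

\begin{lem}\label{slow}
{\rm(a)} $\min_{A\in\K}\|A^n\|\to\infty$ as $n\to\infty$.

{\rm(b)} There is $c>0$ such that, for all large $N$, if $A,B\in\K$ and $\|A-B\|\le N^{-c}$, then
$\|A^{-n}B^n-I\|\le1/N$ for $1\le n\le2N$.
\end{lem}

\begin{proof}
Part (a) holds because $\|A^n\|\ge n/M$ on $\mathcal P_{k,M}$ and $\|A^n\|\ge(1+1/M)^n$ on $\mathcal H_{\omega,M}$.

If $\K=\mathcal P_{k,M}$, the identity $B^n-A^n=\sum_{j=0}^{n-1}B^j(B-A)A^{n-1-j}$ and \eqref{inv} give
\[
\|A^{-n}B^n-I\|\le M^3n^{3k+1}\|A-B\|,
\]
and we may take $c=3k+3$.

Let $\K=\mathcal H_{\omega,M}$. An element of $G$ which preserves $\C v$ also preserves $v^\perp$. Hence
$Y=A^{-1}B-I$ belongs to $\mathcal T_\omega$, and $\|Y\|\le M\|A-B\|$. From $B=A(I+Y)$ we get
\[
A^{-n}B^n=(I+A^{-(n-1)}YA^{n-1})\cdots(I+A^{-1}YA)(I+Y).
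\]
So $\|A^{-n}B^n-I\|\le(1+M^2\|A-B\|)^n-1$, and we may take $c=3$.
\end{proof}

\subsection{Step 2. A random selection}

Let $\mathcal N\subset\K[N]$ be maximal subject to $y^{-1}y'\notin V_\delta$ for distinct $y,y'\in\mathcal N$. Then
$\K[N]\subset\bigcup_{y\in\mathcal N}yV_\delta$. Every left translate of $V_{\delta/3}$ contains at most one point of
$\mathcal N$. Since $\K[N]$ is compact, $\mathcal N$ is finite.

The compact set $\{Y\in G:\|Y\|\le R\}$ is covered by some number $q=q(\delta,R)$ of left translates of
$V_{\delta/3}$. Therefore each of the sets
\[
\mathcal N(y)=\{y'\in\mathcal N:\|y^{-1}y'\|\le R\},\qquad y\in\mathcal N,
\]
has at most $q$ elements, and $q$ does not depend on $N$.

Mark the points of $\mathcal N$ independently, each with probability $1/2$. Let $\Gamma$ be the set of those $y$
which are the only marked point of $\mathcal N(y)$. (This is a discrete form of Mat\'ern's hard-core thinning.) Then
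$\Gamma$ is always $R$-separated. The event $y\in\Gamma$ has probability at least $2^{-q}$ and depends only on the
marks in $\mathcal N(y)$. If $\|y^{-1}y'\|>R^2$, then $\mathcal N(y)$ and $\mathcal N(y')$ are disjoint.

\subsection{Step 3. Proof of Proposition \ref{cover}}

By Lemma \ref{slow}(a) there is an integer $\ell\ge1$ such that $\|A^n\|>4R^2$ for all $n\ge\ell$ and $A\in\K$. Fix
$A\in\K$. For each integer $i$ with $0\le i\le N/\ell$ choose $y_i\in\mathcal N$ with $A^{N+i\ell}\in y_iV_\delta$.
Elements of $V_\delta$ have norm at most $2$, so for $i<j$
\[
\|y_i^{-1}y_j\|\ge\tfrac14\|A^{(j-i)\ell}\|>R^2 .
\]
The events $y_i\in\Gamma$ are therefore independent. The probability that none of them occurs is at most
$(1-2^{-q})^{N/\ell}$.

As $\K$ is a bounded set of matrices, it has an $N^{-c}$-dense subset $\K_N$ with $O(N^{2c(d+1)^2})$ elements. For
large $N$ we have $\#\K_N\cdot(1-2^{-q})^{N/\ell}<1$. So for some marking, every $A\in\K_N$ satisfies
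$A^n\in\gamma V_\delta$ for some $n\in[N,2N]$ and $\gamma\in\Gamma$. Given $B\in\K$, take $A\in\K_N$ with
$\|A-B\|\le N^{-c}$, and take the corresponding $n$ and $\gamma$. If $N$ is large, and in particular $1/N<\delta$,
Lemma \ref{slow}(b) gives
\[
B^n=A^n(A^{-n}B^n)\in\gamma V_\delta V_\delta\subset\gamma V_{3\delta}.
\]
This proves the proposition. \qed

\section{Construction and properties of the cut-off functions}\label{s4}

\begin{prop}\label{cut}
For every $\eta>0$ there are $R\ge1$ and $N_0$ with the following property. If $N\ge N_0$ and
$\{\gamma_1,\dots,\gamma_J\}\subset\K[N]$ is $R$-separated, then there are functions $\beta_1,\dots,\beta_J$,
holomorphic in $\B$ and continuous on $\overline\B$, such that
\[
\Phi=\sum_j|\beta_j|\qquad\text{and}\qquad\Phi_i=|1-\beta_i|+\sum_{j\ne i}|\beta_j|
\]
satisfy $\|\Phi\|_p<\eta$ and $\|\Phi_i\circ\f_{\gamma_i}\|_p<\eta$ for $i=1,\dots,J$.
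\end{prop}

We write $\f_j,a_j,b_j,s_j$ for $\f_{\gamma_j},a(\gamma_j),b(\gamma_j),s(\gamma_j)$. In this section $C$ denotes
constants depending only on $d$.

The function $\varrho(z,z')=|1-\ip z{z'}|^{1/2}$ satisfies the triangle inequality on $\overline\B$. A
$\varrho$-ball of radius $r$ in $\Sp$ has measure at most $Cr^{2d}$, and at least $r^{2d}/C$ if $r\le1$; see
\cite[Propositions 5.1.2 and 5.1.4]{Ru}. Consequently
\begin{equation}\label{cap}
\sigma\{\zeta\in\Sp:|1-\ip\zeta b|<t\}\le Ct^d\qquad(b\in\overline\B,\ t>0),
\end{equation}
because this set has $\varrho$-diameter at most $2\sqrt t$. We also note that
\begin{equation}\label{half}
|x+w|\ge\max(x,|w|)\qquad\text{if } x>0 \text{ and } \operatorname{Re}w\ge0.
\end{equation}

In both cases below we use parameters $t\in(0,1)$ and $L\ge1$. The order of choice is: first $t$ small, then $L$
large, then $R$ large, and finally $N_0$ large.

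\subsection{The parabolic families}

Let $\K=\mathcal P_{k,M}$. Put $s_0=M^{-2}(2N)^{-2k}$ and $\Lambda=4^{k+1}M^4$. By \eqref{depth},
\[
s_0\le s_j\le\Lambda s_0\qquad(1\le j\le J).
\]
Let $R>32\Lambda/t$ and $r=(Rs_0/32)^{1/2}$. Take $N_0$ so large that $r<1$. By \eqref{sep} we have
$\varrho(a_i,a_j)>4r$ for $i\ne j$. So the sets
\[
Q_j=\{\zeta\in\Sp:\varrho(\zeta,a_j)<2r\}
\]
are pairwise disjoint. Since $1-|a_j|\le s_j\le r^2$, the set $Q_j$ contains the $\varrho$-ball in $\Sp$ of radius
$r$ about $a_j/|a_j|$. Comparing measures, we find that $J\le Cr^{-2d}$, and that for $\zeta\in\Sp$ and $\nu\ge1$
\begin{equation}\label{count}
\#\{j:\varrho(\zeta,a_j)<2^{\nu+1}r\}\le C4^{\nu d}.
\end{equation}
Define
\[
\beta_j(z)=\left(\frac{Ls_j}{Ls_j+1-\ip z{a_j}}\right)^{d+1}.
\]
By \eqref{half},
\begin{equation}\label{bp}
|\beta_j(z)|\le\min\Big(1,\frac{Ls_j}{|1-\ip z{a_j}|}\Big)^{d+1},\qquad
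|1-\beta_j(z)|\le(d+1)\frac{|1-\ip z{a_j}|}{Ls_j}.
\end{equation}
Fix $\zeta\in\Sp$. Group the indices $j$ with $\zeta\notin Q_j$ according to the integer $\nu\ge1$ for which
$2^\nu r\le\varrho(\zeta,a_j)<2^{\nu+1}r$. Then \eqref{count} and \eqref{bp} give
\begin{equation}\label{tail}
\sum_{j:\,\zeta\notin Q_j}|\beta_j(\zeta)|\le\sum_{\nu\ge1}C4^{\nu d}\Big(\frac{L\Lambda s_0}{4^\nu r^2}\Big)^{d+1}
\le\theta:=C\Big(\frac{L\Lambda}R\Big)^{d+1}.
\end{equation}
We take $R$ so large that $\theta\le1$. Then $\Phi\le2$ and $\Phi_i\le4$ on $\Sp$.

By \eqref{bp} and \eqref{cap}, $\sigma\{|\beta_j|>x\}\le C(Ls_j)^dx^{-d/(d+1)}$ for $0<x<1$. Hence
$\int|\beta_j|^p\,d\sigma\le\int|\beta_j|\,d\sigma\le C(L\Lambda s_0)^d$. Using \eqref{tail}, the disjointness of the
$Q_j$ and the bound on $J$, we obtain
\begin{equation}\label{p1}
\|\Phi\|_p\le\theta+\Big(\sum_j\int_{Q_j}|\beta_j|^p\,d\sigma\Big)^{1/p}
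\le\theta+\big(C(L\Lambda/R)^d\big)^{1/p}.
\end{equation}

Now fix $i$, and let $\zeta\in\Sp$ satisfy $|1-\ip\zeta{b_i}|\ge t$. By \eqref{id} with $z'=0$,
\[
|1-\ip{\f_i(\zeta)}{a_i}|\le s_i/t<4r^2 .
\]
Thus $\f_i(\zeta)\in Q_i$, and \eqref{bp} and \eqref{tail} give $\Phi_i(\f_i(\zeta))\le(d+1)/(tL)+\theta$. The
remaining points $\zeta$ form a set of measure at most $Ct^d$. Therefore
\begin{equation}\label{p2}
\|\Phi_i\circ\f_i\|_p\le4(Ct^d)^{1/p}+\frac{d+1}{tL}+\theta .
\end{equation}
With the parameters chosen in the stated order, the right sides of \eqref{p1} and \eqref{p2} are less than $\eta$.

\subsection{The hyperbolic families}

Let $\K=\mathcal H_{\omega,M}$ and $w(z)=1-\ip z\omega$. Write $\gamma_j=A^n$ with $A\in\K$ and $Av=\lambda v$, and let
$e_0=(1,0)$. We have $\gamma_je_0=\mu(1,a_j)$ with $|\mu|=s_j^{-1/2}$, and
$|[\gamma_je_0,v]|=|[e_0,A^{-n}v]|=|\lambda|^{-n}$. So $|w(a_j)|=|\lambda|^{-n}s_j^{1/2}$. By \eqref{depth},
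$|\lambda|^{-n}\le M/\|A^n\|\le Ms_j^{1/2}$. Since also $|w(a_j)|\ge1-|a_j|$, we conclude that
\begin{equation}\label{cone}
s_j/2\le|w(a_j)|\le Ms_j .
\end{equation}
The triangle inequality for $\varrho$ through the point $\omega$ now gives
$|1-\ip{a_i}{a_j}|\le4M\max(s_i,s_j)$. Comparing with \eqref{sep}, we get
\begin{equation}\label{lac}
\frac{\max(s_i,s_j)}{\min(s_i,s_j)}\ge\kappa:=\Big(\frac R{8M}\Big)^2\qquad(i\ne j).
\end{equation}
We take $R$ so large that $\kappa\ge2L+1$, and define
\[
\beta_j=\frac{Ls_j}{Ls_j+w}\cdot\frac{w}{s_j/L+w}.
\]
By \eqref{half},
\begin{equation}\label{bh}
|\beta_j|\le\min\Big(1,\frac{Ls_j}{|w|},\frac{L|w|}{s_j}\Big),\qquad
|1-\beta_j|\le\frac{|w|}{Ls_j}+\frac{s_j}{L|w|}.
\end{equation}
At a given point, bound by $1$ the terms of $\Phi$ for which $s_j$ is nearest to $|w|$ from below and from above.
By \eqref{lac} and \eqref{bh}, the other terms add up to at most $2L/(\kappa-1)$. So $\Phi\le3$ and $\Phi_i\le5$.
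Moreover
\[
\Phi\le\min\Big(3,\frac{2L\max_js_j}{|w|}\Big).
\]
By \eqref{depth} and Lemma \ref{slow}(a), $\max_js_j$ tends to $0$ as $N\to\infty$, uniformly in the choice of the
$\gamma_j$. By dominated convergence, $\|\Phi\|_p<\eta$ if $N_0$ is large.

Fix $i$. Since $\f_i(\omega)=\omega$, we may apply \eqref{id} to the pairs $(\zeta,\omega)$ and $(0,\omega)$ and
divide. This yields
\[
|w(\f_i(\zeta))|=|w(a_i)|\,\frac{|w(\zeta)|}{|1-\ip\zeta{b_i}|}.
\]
Outside a set of measure at most $Ct^d$, both $|w(\zeta)|$ and $|1-\ip\zeta{b_i}|$ lie in $[t,2]$. For such $\zeta$,
\eqref{cone} gives $t/4\le|w(\f_i(\zeta))|/s_i\le2M/t$. Inserting this in \eqref{bh} and using \eqref{lac}, we obtain
\[
\|\Phi_i\circ\f_i\|_p\le5(Ct^d)^{1/p}+\frac{2M+4}{t}\Big(\frac1L+\frac L{\kappa-1}\Big).
\]
With the parameters chosen in the stated order, this is less than $\eta$. Proposition \ref{cut} is proved. \qed

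\section{Proof of Lemma \ref{dense}}\label{s5}

Let $g$ be a polynomial and $\e_0>0$. We must find $f\in E(h,\e)$ with $\|f-g\|_p<\e_0$. By joint continuity at the
point $(I,h)$, there are $\delta\in(0,1]$ and $\e_1\in(0,\e_0)$ such that
\begin{equation}\label{cont}
\|F-h\|_p\le\e_1\ \text{ and }\ Y\in V_{3\delta}\quad\Longrightarrow\quad\|F\circ\f_Y-h\|_p<\e .
\end{equation}
Put $D=1+\sup_{\B}|g|+\sup_{\B}|h|$ and $\eta=\e_1/D$. Proposition \ref{cut} provides $R$ and $N_0$. Proposition
\ref{cover}, applied with these $\delta$ and $R$ and a large $N\ge N_0$, provides a set
$\Gamma=\{\gamma_1,\dots,\gamma_J\}$. Let $\beta_1,\dots,\beta_J$ be the corresponding cut-off functions, let
$h_j=h\circ\f_{\gamma_j}^{-1}$, and define
\[
f=g+\sum_{j=1}^J\beta_j\,(h_j-g).
\]
This function is holomorphic in $\B$ and continuous on $\overline\B$. We have $|f-g|\le D\Phi$, so
$\|f-g\|_p\le\e_1<\e_0$. For each $i$,
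\[
f-h_i=(1-\beta_i)(g-h_i)+\sum_{j\ne i}\beta_j\,(h_j-g).
\]
Hence $|f-h_i|\le D\Phi_i$. Composing with $\f_{\gamma_i}$, we get
\begin{equation}\label{hit}
\|f\circ\f_{\gamma_i}-h\|_p\le D\eta=\e_1 .
\end{equation}
Finally let $B\in\K$. By the choice of $\Gamma$, we have $B^n=\gamma_iY$ for some $n\ge1$, some $i$ and some
$Y\in V_{3\delta}$. Then $f\circ\f_B^n=(f\circ\f_{\gamma_i})\circ\f_Y$, and \eqref{hit} and \eqref{cont} give
$\|f\circ\f_B^n-h\|_p<\e$. Thus $f\in E(h,\e)$. This proves Lemma \ref{dense}, and with it Theorem \ref{main}. \qed

\section{The threshold in weighted Dirichlet spaces}\label{s6}

Let $\psi_\tau$ be the automorphism of $\D$ which the Cayley map $z\mapsto i(1+z)/(1-z)$ conjugates to the
translation by $\tau\in\mathbb R$ of the upper half-plane. The parabolic automorphisms fixing $\omega\in\T$ are the
maps $\f_{\omega,\tau}(z)=\omega\psi_\tau(\bar\omega z)$ with $\tau\ne0$. The point
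$a=\f_{\omega,\tau}(0)=\omega\tau/(\tau+2i)$ satisfies
\begin{equation}\label{horo}
|\omega-a|^2=1-|a|^2=\frac4{\tau^2+4}.
\end{equation}
If $\gamma$ is an automorphism of $\D$ and $a=\gamma(0)$, a change of variables gives
\begin{equation}\label{chg}
\|F\circ\gamma\|_\alpha^2=|F(a)|^2+\int_\D|F'|^2W_a^\alpha\,dm,
\end{equation}
where
\[
W_a(z)=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}\le1 .
\]
Since polynomials are dense in $\Da$, it follows that $(\gamma,F)\mapsto F\circ\gamma$ is jointly continuous.

\subsection{Proof of Theorem \ref{dir}(i)}

This is a Borel--Cantelli argument of the kind that is usual for tangential limits. Let
$X=\{z\in\D:(1-|z|^2)|f'(z)|\ge1\}$, and let $\Delta(z)$ be the open disc with centre $z$ and radius $(1-|z|)/4$.
Choose a maximal set $Z\subset X$ for which the discs $\Delta(z)$, $z\in Z$, are disjoint. For $z\in X$,
subharmonicity of $|f'|^2$ shows that the integral defining $\|f\|_\alpha^2$, taken over $\Delta(z)$, is at least a
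constant times $(1-|z|)^\alpha$. Hence
\begin{equation}\label{sum}
\sum_{z\in Z}(1-|z|)^\alpha<\infty .
\end{equation}

Let $\omega\in B$, let $\f$ be a parabolic map as in the hypothesis, and put $a_n=\f^n(0)$. The functional
$F\mapsto F'(0)$ is continuous and non-zero, so the numbers $(f\circ\f^n)'(0)$ are dense in $\C$. Their moduli are
$(1-|a_n|^2)|f'(a_n)|$. Therefore $a_n\in X$ for infinitely many $n$. For each such $n$, the disc $\Delta(a_n)$ meets
$\Delta(z)$ for some $z\in Z$. Then $3/5\le(1-|a_n|)/(1-|z|)\le5/3$ and $|a_n-z|\le1-|z|$, and \eqref{horo} gives
$|\omega-z|\le3(1-|z|)^{1/2}$.

Since $|a_n|\to1$, every point of $B$ lies in infinitely many of the closed discs with centre $z\in Z$ and radius
$3(1-|z|)^{1/2}$. By \eqref{sum}, the $2\alpha$-th powers of these radii are summable. So $B$ has zero
$2\alpha$-dimensional Hausdorff measure. \qed

\subsection{Proof of Theorem \ref{dir}(ii)}

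We use the theorem of Conejero, M\"uller and Peris \cite{CMP}: if $(T_\tau)_{\tau\ge0}$ is a strongly continuous
semigroup on a Banach space and $\{T_\tau x:\tau\ge0\}$ is dense, then $x\in HC(T_\tau)$ for every $\tau>0$.

Let $K\subset\T$ be compact, of lower box dimension less than $2\alpha$. Let $h$ be a polynomial and $\e>0$. By the
quoted theorem it suffices to show that
\[
E=\{f\in\Da:\ \forall\omega\in K\ \ \exists\tau>0\ \ \|f\circ\f_{\omega,\tau}-h\|_\alpha<\e\}
\]
is open and dense, and likewise with $\tau<0$. The second case reduces to the first by the isometry
$f(z)\mapsto\overline{f(\bar z)}$. Openness is proved as in Lemma \ref{open}. To prove density, fix a polynomial $g$.

\smallskip
\emph{Step 1. One automorphism serves an arc.}
In the half-plane, the rotation of $\D$ through $\theta$ has matrix
$\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$ with $x=\cos(\theta/2)$ and $y=-\sin(\theta/2)$. For
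$T\ge1$ with $T|\theta|$ small, put $\tau=(Tx+y)/(x-Ty)>0$. Then
\[
\begin{pmatrix}1&-T\\0&1\end{pmatrix}\begin{pmatrix}x&-y\\y&x\end{pmatrix}\begin{pmatrix}1&\tau\\0&1\end{pmatrix}
=\begin{pmatrix}x-Ty&0\\y&(x-Ty)^{-1}\end{pmatrix}.
\]
Hence $\f_{\omega,T}^{-1}\circ\f_{\omega e^{i\theta},\tau}$ tends to the identity as $T|\theta|\to0$, uniformly in
$\omega\in\T$ and $T\ge1$. By joint continuity there are $\delta,\e_1\in(0,1)$ such that, for all $T\ge1$,
\begin{equation}\label{arc}
\begin{gathered}
\text{if }\ \|f\circ\f_{\omega,T}-h\|_\alpha<2\e_1\ \text{ and }\ |\omega'-\omega|\le\delta/T,\\
\text{then }\ \|f\circ\f_{\omega',\tau}-h\|_\alpha<\e\ \text{ for some }\tau>0 .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. The targets.}
The monomials are orthogonal in $\Da$, with $\|z^n\|_\alpha^2$ comparable to $n^{1-\alpha}$. So multiplication by a
polynomial is bounded, and the polynomials $1-(z+\dots+z^n)/n$, which vanish at $1$, converge to $1$. It follows
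that multiplication by $z-1$ has dense range, and then so has its cube. Hence there are polynomials $u$, divisible by
$(z-1)^3$, arbitrarily close to $1$. We fix $u$ so close to $1$ that the polynomials
\[
k_\omega(z)=(h(z)-g(\omega))\,u(\bar\omega z),\qquad\omega\in\T,
\]
satisfy $\|k_\omega+g(\omega)-h\|_\alpha<\e_1$. From now on $C$ may depend on $g,h,u,\delta,\alpha$, but not on $T$ or
$\omega$. On $\D$ we have
\begin{equation}\label{van}
|k_\omega(z)|\le C|z-\omega|^3,\qquad|k_\omega'(z)|\le C|z-\omega|^2 .
\end{equation}

\smallskip
\emph{Step 3. The function.}
For large $T$ let $\omega_1,\dots,\omega_J$ be a maximal subset of $K$ with mutual distances at least $\delta/T$. Then
$J\le CT$. By the hypothesis on $K$, we have $JT^{-2\alpha}\to0$ along some sequence $T\to\infty$. All limits below
are taken along this sequence and are uniform in the indices. Put
\[
\gamma_j=\f_{\omega_j,T},\qquad a_j=\gamma_j(0),\qquad F_j=k_{\omega_j}\circ\gamma_j^{-1},\qquad
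f=g+\sum_{j=1}^JF_j .
\]
We have $|a_i-a_j|\ge\delta/(2T)$ for $i\neq j$. So the sets $U_j=\{z\in\D:|z-a_j|<\delta/(4T)\}$ are disjoint. They do
not contain $0$.

Let $s=4/(T^2+4)$. For $z\in\D\setminus U_j$ we have $|1-\bar a_jz|\ge|z-a_j|\ge\delta/(4T)$. Using \eqref{horo} and
$|z-\omega_j|\le|z-a_j|+\sqrt s$, we get
\begin{equation}\label{off}
|(\gamma_j^{-1})'(z)|=\frac s{|1-\bar a_jz|^2}\le C,\qquad
|\gamma_j^{-1}(z)-\omega_j|=\frac{\sqrt s\,|z-\omega_j|}{|1-\bar a_jz|}\le\frac CT .
\end{equation}
By \eqref{van}, it follows that
\begin{equation}\label{small}
|F_j|+|F_j'|\le CT^{-2}\qquad\text{on }\D\setminus U_j .
\end{equation}
Let $b$ be either $a_j$ or $\gamma_j^{-1}(0)$. Then $|b-\omega_j|\le2/T$ and $1-|b|^2\le4/T^2$. Treating the cases
$|z-\omega_j|\le4/T$ and $|z-\omega_j|>4/T$ separately, we obtain
\begin{equation}\label{Wb}
W_b(z)\le\min\Big(1,\frac{16}{T^2|z-\omega_j|^2}\Big).
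\end{equation}
By \eqref{chg}, \eqref{van} and \eqref{Wb},
\begin{equation}\label{en}
\int_\D|F_j'|^2(1-|z|^2)^\alpha\,dm\le CT^{-2\alpha},\qquad\|g\circ\gamma_j-g(\omega_j)\|_\alpha\to0 .
\end{equation}

By \eqref{small} and $J\le CT$, we have $|(f-g)(0)|\le C/T$ and $|(f-g)'|\le C/T+\sum_j|F_j'|\mathbf 1_{U_j}$. As the
$U_j$ are disjoint, \eqref{en} gives
\[
\|f-g\|_\alpha^2\le CT^{-2}+CJT^{-2\alpha}\to0 .
\]
Next fix $i$ and put $H=\sum_{j\ne i}F_j$. In the same way, $|H(a_i)|\le C/T$ and
$|H'|\le C/T+\sum_{j\ne i}|F_j'|\mathbf 1_{U_j}$. We have $W_{a_i}\le1$ everywhere, and $W_{a_i}(z)\le C(1-|z|^2)$
outside $U_i$, by \eqref{off}. So \eqref{chg} and \eqref{en} give
$\|H\circ\gamma_i\|_\alpha^2\le CT^{-2}+CJT^{-2\alpha}\to0$. Now
\[
f\circ\gamma_i-h=\big(k_{\omega_i}+g(\omega_i)-h\big)+\big(g\circ\gamma_i-g(\omega_i)\big)+H\circ\gamma_i .
\]
Thus for large $T$ in our sequence, $\|f\circ\gamma_i-h\|_\alpha<2\e_1$ for all $i$. Every point of $K$ is within
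$\delta/T$ of some $\omega_i$, so $f\in E$ by \eqref{arc}. Since $f\to g$, the set $E$ is dense. \qed

\subsection{Examples}

The circle has box dimension $1$, and its $2\alpha$-dimensional Hausdorff measure is non-zero for $\alpha\le1/2$. This
gives the last assertion of Theorem \ref{dir}, including the endpoint $\alpha=1/2$. In the same way, the theorem is
decisive for every compact set which has positive Hausdorff measure in its lower box dimension. For instance, let $K$
be a middle-thirds Cantor set on an arc. The parabolic automorphisms with fixed point in $K$ have a common
hypercyclic vector in $\Da$ if and only if $\alpha>\log2/\log9$.

For less regular sets there is a gap between the two parts of Theorem \ref{dir}.

\begin{que}
Let $0<\alpha\le1/2$, and let $B\subset\T$ have zero $2\alpha$-dimensional Hausdorff measure. Do the parabolic
automorphisms with fixed point in $B$ have a common hypercyclic vector in $\Da$?
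\end{que}

\end{document}
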